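\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\huge{The Cauchy--Schwarz Inequality Yields the Ranging Optimality of OFDM With and Without Cyclic Prefix}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{Which orthonormal signaling basis gives random communication symbols the lowest ranging sidelobes?} For sub-Gaussian constellations, the theorems of Liu \emph{et al.} state that orthogonal frequency division multiplexing (OFDM) is the unique minimizer of the average periodic sidelobes, both lag by lag and in total, and a local minimizer of the total average aperiodic sidelobe energy. We give short, self-contained proofs of all these statements. In each case the main step is the Cauchy--Schwarz inequality for a single basis vector. With a cyclic prefix (CP), its equality case at lag one already identifies OFDM. Without CP, we exchange the two factors in some terms of the correlation before applying the inequality, and the resulting bounds telescope over the lags. This proves global optimality and determines all minimizers, a strengthening first obtained by Xiong \emph{et al.}, and it needs neither derivatives nor a matrix factorization.
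\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{ntegrated} sensing and communications (ISAC) lets one transmission carry data and locate targets. When the payload itself serves as the radar pulse, the matched filter returns shifted copies of a random auto-correlation function (ACF), and the sidelobes of a strong echo can hide a weak one. The average sidelobe level depends on the basis that carries the symbols, so the choice of basis is a sensing problem as well as a communication problem.

Liu \emph{et al.} \cite{liu} studied this problem over all orthonormal bases, for a class of constellations that includes the standard quadrature amplitude modulation (QAM) and phase shift keying (PSK) alphabets. Their main result concerns the periodic ACF (P-ACF), which describes signals with CP. It states that OFDM alone minimizes the expected integrated sidelobe level (EISL), and that OFDM alone minimizes the average sidelobe at every lag \cite[Theorems 1 and 2]{liu}. The proof passes through the frequency domain and an $\ell_4$-norm maximization over the unitary group. A later extension to Nyquist pulses also works in the frequency domain \cite{iceberg}.

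For the aperiodic ACF (A-ACF), which describes signals without CP, local optimality of OFDM is stated in \cite[Theorem 3]{liu} on the basis of a Riemannian gradient and Hessian computation, and global optimality is conjectured. Xiong \emph{et al.} \cite{xiong} recently proved the conjecture. They also treated every initial window of lags and found all minimizers. Li and Yuan \cite{li} gave a second proof, for a wider class of lag weights, by bounding each basis vector separately with a sum-of-squares certificate. Their work is the closest to ours, and it prompts the question: \textit{Is there an elementary argument that settles both cases?}

In this paper we give such an argument. Our contributions are the following.
\begin{itemize}
\item We prove the main result of \cite{liu}, including uniqueness, from one fourth-moment computation and one use of the Cauchy--Schwarz inequality. The proof shows that lag one alone forces OFDM.
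\item We prove that OFDM globally minimizes the aperiodic EISL, which contains \cite[Theorem 3]{liu}. The new ingredient is a per-lag bound that telescopes (Proposition~\ref{prop:lag}).
\item We show that the same bound handles every non-increasing lag weight. Hence the proof stays short at the generality of the window theorem of \cite{xiong}.
\end{itemize}
No result of the cited papers is used in the proofs.

Sec.~\ref{sec:model} sets up the model. Secs.~\ref{sec:p} and~\ref{sec:a} treat the P-ACF and the A-ACF, and compare each proof with its predecessors. Sec.~\ref{sec:ex} works through an example, and Sec.~\ref{sec:end} concludes.

\emph{Notations}: Bold lowercase and uppercase letters are vectors and matrices, and $j=\sqrt{-1}$. We write $(\cdot)^*$, $(\cdot)^T$ and $(\cdot)^H$ for the conjugate, transpose and conjugate transpose, $\|\cdot\|_F$ for the Frobenius norm, and $\delta_{m,n}$ for the Kronecker delta. Empty sums are zero.

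\section{System Model}\label{sec:model}
\subsection{ISAC Signal Model}
We use the model of \cite{liu}. Fix $N\ge2$, and let the entries of $\mathbf s=[s_1,\ldots,s_N]^T$ be independent copies of a complex random symbol $s$.
\begin{assumption}[Unit Power]
$\mathbb E(|s|^2)=1$.
\end{assumption}
\begin{assumption}[Rotational Symmetry]
$\mathbb E(s)=\mathbb E(s^2)=0$.
\end{assumption}
\begin{definition}[Sub-Gaussian Constellation]
Under these assumptions, the constellation is called sub-Gaussian if $\mu_4\triangleq\mathbb E(|s|^4)<2$.
\end{definition}
Square QAM and PSK with at least three points are examples. The transmitted block is $\mathbf x=\mathbf U\mathbf s$, where the signaling basis $\mathbf U=[\mathbf u_1,\ldots,\mathbf u_N]$ is unitary. By a \emph{tone} of frequency $\omega$ we mean a unit-modulus multiple of
\begin{equation}
\tfrac1{\sqrt N}\big[1,e^{j\omega},\ldots,e^{j(N-1)\omega}\big]^T.
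\end{equation}
Summing a geometric series shows that two tones are orthogonal exactly when their frequencies are distinct modulo $2\pi$ and differ by a multiple of $2\pi/N$.
\begin{definition}[OFDM Basis]
A frequency-shifted OFDM basis is an orthonormal basis of tones. Its frequencies are thus $\omega_0+2\pi n/N$, $0\le n<N$, in some order. It is an OFDM basis if one can take $\omega_0=0$.
\end{definition}
As in \cite{liu}, an OFDM basis is therefore the inverse $\mathbf F_N^H$ of the unitary discrete Fourier transform matrix, up to the order and phases of its columns.

\subsection{Sensing Performance Metric}
For $1\le k\le N-1$, the A-ACF and the P-ACF are
\begin{align}
r_k&=\sum_{i=1}^{N-k}x_i^*x_{i+k}=\mathbf x^H\mathbf J_k\mathbf x,\\
\tilde r_k&=\sum_{i=1}^{N}x_i^*x_{i+k}=\mathbf x^H\tilde{\mathbf J}_k\mathbf x,
\end{align}
where indices in the second line are taken modulo $N$. The shift matrix $\mathbf J_k$ has $N-k$ ones and is otherwise zero, and $\tilde{\mathbf J}_k$ is a permutation matrix. Both have zero diagonal. The average sidelobe level at lag $k$ is $\mathbb E(|r_k|^2)$ or $\mathbb E(|\tilde r_k|^2)$, and the EISL is its sum over $1\le k\le N-1$.

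\section{The P-ACF Case}\label{sec:p}
\subsection{Main Results}
All the probability in this paper is contained in the following standard formula for a quadratic form; compare \cite[Appendix A]{liu} and \cite[Eq.~(6)]{li}.
\begin{proposition}\label{prop:moment}
If $\mathbf B\in\mathbb C^{N\times N}$ has zero trace, then
\begin{equation}\label{eq:moment}
\mathbb E(|\mathbf x^H\mathbf B\mathbf x|^2)=\|\mathbf B\|_F^2-(2-\mu_4)\sum_{n=1}^N|\mathbf u_n^H\mathbf B\mathbf u_n|^2.
\end{equation}
\end{proposition}
\begin{proof}
By independence and Assumption 2, $\mathbb E(s_m^*s_ns_ps_q^*)$ vanishes if some index occurs exactly once, or if $m=q\ne n=p$. It equals $1$ for the other two ways of forming two distinct pairs, and $\mu_4$ if all indices agree. It is therefore
\begin{equation*}
\delta_{m,n}\delta_{p,q}+\delta_{m,p}\delta_{n,q}-(2-\mu_4)\delta_{m,n}\delta_{n,p}\delta_{p,q}.
\end{equation*}
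Put $\mathbf A=\mathbf U^H\mathbf B\mathbf U$, multiply by $a_{m,n}a_{p,q}^*$, and sum to get
\begin{equation*}
\mathbb E(|\mathbf s^H\mathbf A\mathbf s|^2)=|\operatorname{Tr}\mathbf A|^2+\|\mathbf A\|_F^2-(2-\mu_4)\sum_n|a_{n,n}|^2.
\end{equation*}
This is \eqref{eq:moment}, as $\mathbf A$ and $\mathbf B$ have the same trace and norm.
\end{proof}

\subsection{Optimal Signaling Schemes}
The next theorem contains Theorems 1 and 2 of \cite{liu}.
\begin{thm}[Optimality of OFDM With CP]\label{thm:p}
For every sub-Gaussian constellation and every signaling basis,
\begin{equation}\label{eq:pbound}
\mathbb E(|\tilde r_k|^2)\ge(\mu_4-1)N,\quad 1\le k\le N-1.
\end{equation}
OFDM bases attain equality at every lag, and no other basis attains it at $k=1$. Consequently, OFDM bases are the only ones that minimize the average sidelobe at every lag, and the only ones that minimize the EISL of the P-ACF.
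\end{thm}
\begin{proof}
Since $\|\tilde{\mathbf J}_k\|_F^2=N$, Proposition~\ref{prop:moment} gives
\begin{equation*}
\mathbb E(|\tilde r_k|^2)=N-(2-\mu_4)\sum_{n=1}^N|\mathbf u_n^H\tilde{\mathbf J}_k\mathbf u_n|^2.
\end{equation*}
Both $\mathbf u_n$ and $\tilde{\mathbf J}_k\mathbf u_n$ are unit vectors. By Cauchy--Schwarz, each summand is at most $1$, with equality exactly when $\mathbf u_n$ is an eigenvector of $\tilde{\mathbf J}_k$. This proves \eqref{eq:pbound}.

A tone whose frequency is a multiple of $2\pi/N$ is an eigenvector of every $\tilde{\mathbf J}_k$. Conversely, $\tilde{\mathbf J}_1\mathbf v=\lambda\mathbf v$ says that $v_{i+1}=\lambda v_i$ cyclically. For a unit vector $\mathbf v$ this forces $\lambda^N=1$, so $\mathbf v$ is such a tone. Hence equality at $k=1$ holds only for OFDM bases.
\end{proof}

\textbf{Remark 1:} The proof in \cite{liu} applies the Wiener--Khinchin theorem, decomposes an $N^2\times N^2$ moment matrix, converts the EISL to an $\ell_4$ norm by Parseval's theorem, and maximizes that norm. A separate argument then treats the individual lags. Here the individual lags come first, and those steps are not needed. The ingredients that remain are classical. In particular, \cite{liu} credits Sarwate with the fact that Fourier vectors maximize the periodic auto-correlations.

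\textbf{Remark 2:} The eigenvalues $e^{j2\pi nk/N}$ of $\tilde{\mathbf J}_k$ are distinct exactly when $\gcd(k,N)=1$. Any one such lag therefore forces OFDM. At any other lag, mixing two tones within an eigenspace gives further minimizers for that lag alone.

\section{The A-ACF Case}\label{sec:a}
\subsection{Main Results}
Proposition~\ref{prop:moment} with $\mathbf B=\mathbf J_k$ gives
\begin{equation}\label{eq:alag}
\mathbb E(|r_k|^2)=N-k-(2-\mu_4)\sum_{n=1}^N|\mathbf u_n^H\mathbf J_k\mathbf u_n|^2.
\end{equation}
We thus need an upper bound on $\rho_k\triangleq\mathbf v^H\mathbf J_k\mathbf v$ for a unit vector $\mathbf v\in\mathbb C^N$. Denote the energies in its first and last $a$ entries by
\begin{equation}
h_a=\sum_{i\le a}|v_i|^2,\qquad t_a=\sum_{i>N-a}|v_i|^2,
\end{equation}
and form the running means
\begin{equation}
c_0=h_1,\quad c_m=\frac1m\sum_{a=1}^m(h_a+t_a),\quad 1\le m\le N-1.
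\end{equation}
We have $c_{N-1}=1$, because $h_a+t_{N-a}=1$. The definition also gives
\begin{equation}\label{eq:rec}
h_m+t_m=c_{m-1}+m(c_m-c_{m-1}).
\end{equation}

\begin{proposition}\label{prop:lag}
For every unit vector and $1\le m\le N-1$,
\begin{equation}\label{eq:lag}
|\rho_{N-m}|^2\le m\,c_{m-1}(c_m-c_{m-1}).
\end{equation}
\end{proposition}
\begin{proof}
Let $k=N-m$, so that $|\rho_k|\le\sum_{i=1}^m|v_i||v_{i+k}|$. Cut this sum after its $a$th term, where $0\le a\le m$, and exchange the two factors in every later term. The sum is then the inner product of
\begin{align*}
&\big[\,|v_1|,\ldots,|v_a|,\ |v_{k+a+1}|,\ldots,|v_N|\,\big],\\
&\big[\,|v_{k+1}|,\ldots,|v_{k+a}|,\ |v_{a+1}|,\ldots,|v_m|\,\big].
\end{align*}
The first vector has energy $y_a=h_a+t_{m-a}$, and the two energies add up to $h_m+t_m$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cut}
|\rho_k|^2\le y\,(h_m+t_m-y)
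\end{equation}
for $y=y_0,\ldots,y_m$. The right side is concave in $y$, so \eqref{eq:cut} also holds at any average of these values. Now $c_{m-1}$ is the mean of $y_1,\ldots,y_{m-1}$ if $m\ge2$, and it equals $y_1$ if $m=1$. Taking $y=c_{m-1}$ and using \eqref{eq:rec} gives \eqref{eq:lag}.
\end{proof}

A tone has $|\rho_{N-m}|=m/N$ and $c_m=(m+1)/N$, so it attains equality in \eqref{eq:lag} for every $m$.

\subsection{Optimal Signaling Schemes}
The next theorem, first proved in \cite{xiong}, contains Theorem 3 and Conjecture 1 of \cite{liu}.
\begin{thm}[Optimality of OFDM Without CP]\label{thm:a}
For every sub-Gaussian constellation and every signaling basis, the EISL of the A-ACF is at least
\begin{equation}\label{eq:abound}
\frac{N(N-1)}2-(2-\mu_4)\frac{(N-1)(2N-1)}6.
\end{equation}
Equality holds exactly for frequency-shifted OFDM bases.
\end{thm}
\begin{proof}
Twice the right side of \eqref{eq:lag} equals
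\begin{equation*}
\big[mc_m^2-(m-1)c_{m-1}^2\big]-c_{m-1}^2-m(c_m-c_{m-1})^2.
\end{equation*}
The brackets telescope to $(N-1)c_{N-1}^2=N-1$. Thus
\begin{equation}\label{eq:sum}
2\sum_{k=1}^{N-1}|\rho_k|^2\le N-1-\sum_{m=1}^{N-1}\big[c_{m-1}^2+m(c_m-c_{m-1})^2\big].
\end{equation}
Average this inequality over $\mathbf v=\mathbf u_1,\ldots,\mathbf u_N$. The rows of $\mathbf U$ are unit vectors, so each $|v_i|^2$ has mean $1/N$. Hence $c_{m-1}$ has mean $m/N$, and $c_m-c_{m-1}$ has mean $1/N$. Since the mean of a square is at least the square of the mean,
\begin{align}
\frac2N\sum_{n=1}^N\sum_{k=1}^{N-1}|\mathbf u_n^H\mathbf J_k\mathbf u_n|^2&\le N-1-\sum_{m=1}^{N-1}\frac{m^2+m}{N^2}\nonumber\\
&=\frac{(N-1)(2N-1)}{3N}.\label{eq:avg}
\end{align}
Together with \eqref{eq:alag}, this gives \eqref{eq:abound}. Every step is an equality for a basis of tones, so OFDM is globally optimal.

Conversely, suppose that equality holds. Then \eqref{eq:lag} is tight at $m=N-1$ for every column, and $c_{N-2}$ equals its mean $(N-1)/N$ for every column. By \eqref{eq:lag} and \eqref{eq:rec}, each column has $|\rho_1|=(N-1)/N$ and $h_{N-1}+t_{N-1}=2(N-1)/N$. With $\omega=\arg\rho_1$, it follows that
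\begin{equation*}
\sum_{i=1}^{N-1}|v_{i+1}-e^{j\omega}v_i|^2=h_{N-1}+t_{N-1}-2|\rho_1|=0.
\end{equation*}
Hence every column is a tone.
\end{proof}

\textbf{Remark 3:} In \cite{liu} the problem is also stated as maximizing the entrywise norm $\|\tilde{\mathbf F}_{2N}\mathbf U\|_4^4$, where $\tilde{\mathbf F}_{2N}$ consists of the first $N$ columns of $\mathbf F_{2N}$. Parseval's theorem gives $2N\|\tilde{\mathbf F}_{2N}\mathbf v\|_4^4=1+2\sum_{k\ge1}|\rho_k|^2$. By \eqref{eq:avg}, the maximum is $(2N^2+1)/(6N)$, and $\mathbf F_N^H$ attains it.

\textbf{Remark 4:} The argument in \cite{liu} computes first and second derivatives along geodesics of the unitary group by means of two-dimensional circular convolutions. The proof in \cite{xiong} splits the gap to OFDM into phase and magnitude contributions, and controls the boundary power imbalances through auxiliary coefficient conditions. The proof in \cite{li} bounds each $|\rho_k|^2$ by a quadratic form in the powers $|v_i|^2$. Three further lemmas then establish the sign of the summed form, using cumulative coordinates, a splitting under index reversal, and a Gram factorization.\footnote{Our accounts of \cite{xiong} and \cite{li} follow the outlines those papers give of their own proofs. We have not compared their appendices line by line.}

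We share with \cite{li} the plan of bounding one column at a time and then using the row norms. Moreover, the cuts in Proposition~\ref{prop:lag} were suggested by the cut-counting weights in \cite[Eq.~(18)]{li}. In our notation, their quadratic form averages the right side of \eqref{eq:cut} with weight $1/N$ at each of $y_1,\ldots,y_{m-1}$ and the remaining weight at $y_0$. We drop $y_0$ and average the argument $y$ itself. Each lag then involves only two consecutive running means, and the sign question reduces to the one-line identity before \eqref{eq:sum}. Telescoping running means in this way is the device of Elliott's proof of Hardy's inequality \cite[Theorem 326]{hlp}.

The same bound applies when the lags are weighted.
\begin{corollary}\label{cor:w}
Let $w_1,\ldots,w_{N-1}\ge0$ be not all zero, with $(N-k)w_k$ non-increasing in $k$. For every sub-Gaussian constellation, the minimizers of $\sum_kw_k\mathbb E(|r_k|^2)$ are exactly the frequency-shifted OFDM bases.
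\end{corollary}
\begin{proof}
The proof is given in Appendix~\ref{app:w}.
\end{proof}

\textbf{Remark 5:} Corollary~\ref{cor:w} covers all non-increasing weights, and in particular the windows $\{1,\ldots,K\}$ of \cite{xiong}. The condition in \cite{li} is that $w_k/k$ be non-increasing. For $N\ge4$ neither condition implies the other, as $w_k=1/(N-k)$ and $w_k=k$ show. We do not reprove the general single-lag minima of \cite{xiong} or the results of \cite{li} on unequal fourth moments.

\section{Numerical Example}\label{sec:ex}
A single column can have more aperiodic correlation energy than a tone, which is why the proof of Theorem~\ref{thm:a} averages over the basis. Table~\ref{tab:ex} shows exact values for $N=3$. It takes such a column from \cite{li} and completes it to an orthonormal basis. The bound \eqref{eq:lag} is tight in every row.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
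\caption{A basis of $\mathbb C^3$ compared with a tone ($c_2=1$ throughout)}
\label{tab:ex}
\centering
\begin{tabular}{l|c|c|c|c}
\hline
Vector & $c_0$ & $c_1$ & $|\rho_1|^2$ & $|\rho_2|^2$\\ \hline
$[1,\sqrt2,1]^T/2$ & $1/4$ & $1/2$ & $1/2$ & $1/16$\\
$[1,-\sqrt2,1]^T/2$ & $1/4$ & $1/2$ & $1/2$ & $1/16$\\
$[1,0,-1]^T/\sqrt2$ & $1/2$ & $1$ & $0$ & $1/4$\\ \hline
Any tone & $1/3$ & $2/3$ & $4/9$ & $1/9$\\ \hline
\end{tabular}
\end{table}

The first two columns each have correlation energy $9/16$, above the value $5/9$ of a tone. However, $c_0$ and $c_1$ must average to their tone values, and their spread is penalized by the squares in \eqref{eq:sum}. The basis totals $11/8$, against $5/3$ for OFDM, so its EISL is larger by $7(2-\mu_4)/24$.

\section{Conclusions}\label{sec:end}
Under sub-Gaussian signaling, low average sidelobes require basis vectors that are strongly correlated with their own shifts. For cyclic shifts, the Cauchy--Schwarz inequality shows at once that the OFDM tones are the only optimal choice. For linear shifts, the same inequality, averaged over the position of a cut, gives bounds that telescope and lead again to tones. It would be interesting to determine all lag weights for which OFDM remains optimal, since that set contains both the weights of Corollary~\ref{cor:w} and those of \cite{li}.

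\appendices
\section{Proof of Corollary \ref{cor:w}}\label{app:w}
Fix $1\le K\le N-1$. Multiply \eqref{eq:lag} by $2/m$, use
\begin{equation*}
2c_{m-1}(c_m-c_{m-1})=c_m^2-c_{m-1}^2-(c_m-c_{m-1})^2,
\end{equation*}
and sum over $N-K\le m\le N-1$. This yields
\begin{equation*}
2\sum_{k=1}^K\frac{|\rho_k|^2}{N-k}\le1-c_{N-K-1}^2-\sum_{m=N-K}^{N-1}(c_m-c_{m-1})^2,
\end{equation*}
with equality for tones. As in \eqref{eq:avg}, the mean of the right side over the columns of $\mathbf U$ is at most its value for a tone. By \eqref{eq:alag}, every basis of tones therefore minimizes
\begin{equation*}
E_K\triangleq\sum_{k=1}^K\frac{\mathbb E(|r_k|^2)}{N-k}.
\end{equation*}
For any minimizer, each column makes \eqref{eq:lag} tight at $m=N-1$ and has $c_{N-1}-c_{N-2}=1/N$. The last paragraph of the proof of Theorem~\ref{thm:a} then shows that each column is a tone.

Finally, put $b_k=(N-k)w_k$ and $b_N=0$. Then
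\begin{equation*}
\sum_{k=1}^{N-1}w_k\mathbb E(|r_k|^2)=\sum_{K=1}^{N-1}(b_K-b_{K+1})E_K.
\end{equation*}
The coefficients are nonnegative and not all zero, so this sum has the same minimizers as each $E_K$. \hfill$\square$

\end{document}
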